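\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\Lap}{\mathrm{Lap}}
\newcommand{\counts}{\mathrm{count}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}

\title{Differentially Private Substring and Document Counting\\
without Heavy Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ documents of length at most $\ell$ over an alphabet $\Sigma$, we
wish to report how often any pattern occurs, or how many documents contain
it, while protecting each document. Bernardini, Bille, G{\o}rtz, and Steiner
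gave an $\epsilon$-differentially private data structure for both problems
with additive error $O(\epsilon^{-1}\ell\cdot\mathrm{polylog}(n\ell|\Sigma|))$.

We give a short, self-contained proof of their theorem. If the nodes of a trie
are listed in lexicographic order, then every count is an interval sum of
signed weights, and one document contributes weights of total absolute value
at most $2\ell$. Hence one prefix sum computation estimates all counts in the
trie. Our algorithm repeatedly doubles the height of a trie, estimates its
counts, and prunes it. It needs no heavy path decomposition, no separate
search for candidate patterns, and no suffix tree machinery. All bounds of the
original theorem are retained, and the construction time drops from
$O(n^2\ell^4)$ to $O(n^2\ell^3)$.
\end{abstract}

\section{Introduction}
Differential privacy~\cite{DMNS} requires that the output distribution of an
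algorithm change very little when the data of one individual is replaced. For
counting queries this is usually achieved by adding noise, and the central
question is how little noise suffices to answer a whole family of queries.

When each individual contributes a string, such as a message, a trajectory, or
a gene sequence, two natural families are \textsc{Substring Count}, which asks
for the number of occurrences of a pattern, and \textsc{Document Count}, which
asks for the number of strings containing it. There are two difficulties.
First, there are exponentially many patterns, and under pure differential
privacy we cannot simply ignore those absent from the database. Second, a
document of length $\ell$ can affect $\Theta(\ell^2)$ counts, so independent
noise leads to an error quadratic in $\ell$.

Bernardini, Bille, G{\o}rtz, and Steiner~\cite{BBGS} overcame both
difficulties. They obtained an error that is linear in $\ell$ up to
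logarithmic factors, and showed that this is near-optimal. In this paper, we
give a simpler proof of their main theorem.

\subsection{Setup and Results}
A \emph{database} is a sequence $\D=S_1,\dots,S_n$ of \emph{documents} from
$\Sigma^{[1,\ell]}$, the set of nonempty strings of length at most $\ell$ over
$\Sigma$. Two databases are \emph{neighboring} if one is obtained from the
other by replacing one document. The values $n$, $\ell$, and $\Sigma$ are
public.

\begin{definition}[Differential Privacy]
A randomized algorithm $A$ is \emph{$\epsilon$-differentially private} if
$\Pr[A(\D)\in U]\le e^{\epsilon}\Pr[A(\D')\in U]$ for all neighboring
$\D,\D'$ and all measurable sets $U$ of outputs.
\end{definition}

\paragraph{Document and Substring Counting}
Let $\counts(P,S)$ be the number of occurrences of a nonempty string $P$ in
$S$. For $1\le\Delta\le\ell$, put
\[
\counts_\Delta(P,S)=\min(\Delta,\counts(P,S)),\qquad
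\counts_\Delta(P,\D)=\sum_{i=1}^n\counts_\Delta(P,S_i).
\]
The cases $\Delta=1$ and $\Delta=\ell$ are \textsc{Document Count} and
\textsc{Substring Count}. The \emph{additive error} of a data structure is the
largest absolute difference, over all $P\in\Sigma^{[1,\ell]}$, between its
answer and $\counts_\Delta(P,\D)$.

\subsubsection{Main result}

\begin{restatable}{theorem}{mainthm}\label{thm:main}
For all $n,\ell\in\mathbb{N}$, every alphabet $\Sigma$, and all
$1\le\Delta\le\ell$, $\epsilon>0$, and $0<\beta<1$, there is an
$\epsilon$-differentially private algorithm that turns a database of $n$
documents from $\Sigma^{[1,\ell]}$ into a data structure for $\counts_\Delta$
whose additive error is
\[
O\!\left(\epsilon^{-1}\ell\,\bigl(\log\ell\,\log(n\ell)\log(n\ell/\beta)
+\log|\Sigma|\bigr)\right)
\]
with probability at least $1-\beta$. In the worst case, the construction takes
$O(n^2\ell^3)$ time and space, the data structure occupies $O(n\ell^2)$ space,
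and a query $P$ takes $O(|P|)$ time.
\end{restatable}

This implies Theorem~1 of~\cite{BBGS}, which has error
$O(\epsilon^{-1}\ell\log\ell\,(\log^2(n\ell/\beta)+\log|\Sigma|))$,
construction time $O(n^2\ell^3\log\log(n\ell)+n^2\ell^4)$, construction space
$O(n^2\ell^4)$, and the same storage and query bounds. That paper also
contains results on $(\epsilon,\delta)$-differential privacy and lower bounds,
which we do not reprove.

\subsection{Technical Overview}
{\bf Simple approach.}
Suppose we have a trie containing all frequent strings of length at most $m$.
A substring of a frequent string is frequent. So if we attach a copy of the
trie below each of its nodes at depth $m$, we get a trie containing all
frequent strings of length at most $2m$. We can then estimate its counts,
prune the rare strings, and repeat. The trie stays of polynomial size, and
$O(\log\ell)$ rounds suffice. The only problem is that estimating the counts
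with independent noise gives an error quadratic in $\ell$.

\smallskip\noindent{\bf Idea for improvement.}
Define the \emph{weight} of a node as its count minus the counts of its
children. Then every count is the total weight of a subtree, and a subtree is
an interval in lexicographic order. For $\Delta=\ell$, each suffix of a
document adds at most one unit of weight, at the last node it reaches. For
$\Delta<\ell$, a document can also add negative weights. However, its positive
weights sum to at most $\ell$, and its negative weights cannot outweigh the
positive ones, because counts are nonnegative. Thus the weights have
sensitivity $O(\ell)$ for every $\Delta$, and it is enough to estimate the
prefix sums of one sequence.

\smallskip\noindent{\bf Our algorithm.}
The error of this procedure is smaller, by a factor of $\log\ell$, than the
bound for the heavy path procedure of~\cite{BBGS}. We can therefore afford to
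run it in every round of the simple approach, and this is our algorithm.

\subsection{Related Work}
{\bf Private substring counting.}
Growing and pruning a noisy set of patterns is a standard strategy in private
$q$-gram mining~\cite{CAC,KGKY}. We take from Bernardini et al.~\cite{BBGS}
the idea of doubling the pattern length, together with the check that at most
$n\ell$ strings of each length are kept. Their algorithm first finds frequent
strings whose lengths are powers of two and fills in the other lengths from
suffix/prefix overlaps. It then splits the resulting trie into heavy paths,
and uses one mechanism for the tops of the paths and another for the
differences along each path. Its implementation relies on suffix trees,
substring concatenation queries, and longest common extension queries.

Guo, Holland, and Wu~\cite{GHW} gave a much faster algorithm for mining
frequent substrings when $\Delta=\ell$, with running time
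$O(n\ell\log|\Sigma|+|\Sigma|)$. They alternate between attaching a trie below
the current frequent strings and pruning, and our loop has the same shape.
They retain the heavy path decomposition and add a binary encoding of the
alphabet and sparse suffix trees. For constant-size alphabets, their stated
error bound exceeds that of~\cite{BBGS} by a factor of $\log\ell$.

\smallskip\noindent{\bf Further related work.}
Ghazi et al.~\cite{GKKMW} describe the reduction from sums over the leaves of
subtrees to prefix sums in depth-first order. Bernardini et al.\ mention this
reduction, but turn to heavy paths in a setting that includes counts that are
not such sums. Negative weights that cancel repeated occurrences go back to
Hui's non-private algorithm for counting colors in subtrees~\cite{Hui}, which
corresponds to $\Delta=1$. Private counting of distinct items is related to
range counting in~\cite{GKNM}. We estimate prefix sums with the binary tree
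mechanism~\cite{DNPR,CSS}, indexed as in~\cite{Fenwick}, and we handle absent
letters by sampling, following the idea of~\cite{CPST}. Our contribution is
the sensitivity bound for the weights (Lemma~\ref{lem:weights}) and the
observation that, with it, one loop proves the whole theorem.

\subsection{Outline}
Section~\ref{sec:prelims} fixes notation and states the three standard results
we use. Section~\ref{sec:pure} proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelims}
Logarithms written $\log$ are binary, and inside $O(\cdot)$ we read $\log x$
as $\max(1,\log x)$. We work on a word RAM, with $\Sigma=\{1,\dots,|\Sigma|\}$
and each letter fitting in a word. As usual for the Laplace mechanism, noisy
values are real numbers stored in unit space, and real arithmetic and drawing
a Laplace or geometric variable take unit time.

\subsection{String Preliminaries}
All prefixes and substrings in this paper are nonempty. A finite set $\C$ of
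nonempty strings is \emph{prefix-closed} if it contains all prefixes of its
members. We identify such a set with its \emph{trie}, whose non-root nodes are
the members of $\C$. The children of $P$ are the strings $Pa\in\C$ with
$a\in\Sigma$, and we keep them sorted by $a$. A preorder traversal lists $\C$
in lexicographic order, and the strings with a given prefix are consecutive in
this list. To follow a trie edge in constant time, we store the children of
each node in a dictionary.

\begin{lemma}[Static Dictionaries~\cite{HMP}]\label{lem:dict}
A dictionary on $d$ one-word keys, with $O(d)$ space and constant lookup time,
can be built deterministically in $O(d\log d)$ time.
\end{lemma}

\subsection{Privacy Preliminaries}
The \emph{$L_1$-sensitivity} of a vector-valued function $F$ is the maximum of
$\|F(\D)-F(\D')\|_1$ over neighboring $\D,\D'$. The distribution $\Lap(b)$ has
density $e^{-|y|/b}/(2b)$. For $Y$ with this distribution and $t\ge0$,
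integration gives
\begin{equation}\label{eq:lap}
\Pr[Y>t]=\Pr[Y<-t]=\tfrac12e^{-t/b},\qquad
\mathbb{E}\bigl[e^{\pm Y/(2b)}\bigr]=\tfrac43 .
\end{equation}

\begin{lemma}[Laplace Mechanism~\cite{DMNS}]\label{lem:laplace}
If $F$ has $L_1$-sensitivity at most $L$, then adding independent
$\Lap(L/\epsilon)$ noise to each coordinate of $F(\D)$ is
$\epsilon$-differentially private.
\end{lemma}

\begin{lemma}[Composition and Post-Processing~\cite{DR}]\label{lem:comp}
Let $A_1,\dots,A_r$ be run in sequence, each on the database and the earlier
outputs. If each $A_i$ is $\epsilon_i$-differentially private for every fixed
value of the earlier outputs, then releasing any function of the $r$ outputs
is $(\epsilon_1+\dots+\epsilon_r)$-differentially private.
\end{lemma}

\section{Counting with Pure Differential Privacy}\label{sec:pure}
In this section, we prove our main result.

\mainthm*

Write $c(P)=\counts_\Delta(P,\D)$. Every occurrence of a string contains an
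occurrence of each of its substrings at a fixed offset, and $\D$ has at most
$n\ell$ positions. This gives the following.

\begin{observation}\label{obs}
If $Q$ is a substring of $P$, then $c(Q)\ge c(P)$. For each length, at most
$n\ell$ strings $P$ of that length have $c(P)>0$.
\end{observation}

\paragraph{Algorithm Overview}
Let $R=\lfloor\log\ell\rfloor+1$, and let $\alpha>0$ be a threshold that we
fix in Section~\ref{sec:together}. We build tries $\T_0,\dots,\T_R$, running
Step~1 once and then Steps~2--4 for $k=0,\dots,R-1$.

\begin{description}
\item[\normalfont\itshape Step 1 (letters).] Add independent
$\Lap(4\ell/\epsilon)$ noise to $c(a)$ for each $a\in\Sigma$. Let $\T_0$ be
the set of letters whose noisy count exceeds $\alpha$.
\item[\normalfont\itshape Step 2 (extend).] Let
$\C_k=\T_k\cup\{PQ: P,Q\in\T_k,\ |P|=2^k\}$.
\item[\normalfont\itshape Step 3 (count).] Compute noisy counts for all
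strings in $\C_k$ by Lemma~\ref{lem:count} below.
\item[\normalfont\itshape Step 4 (prune).] Obtain $\T_{k+1}$ from $\C_k$ by
deleting every node whose new noisy count is at most $\alpha$, together with
its subtree.
\end{description}
After Step~1 and after each Step~4 we apply a \emph{size check}: if the new
trie has more than $n\ell$ strings of some length, we replace it by the empty
set. The output is $\T_R$ with the noisy counts from the last round. A query
$P$ returns the noisy count of $P$ if $P\in\T_R$, and $0$ otherwise.

\subsection{Step 3: Weights and Prefix Sums}
Fix a prefix-closed set $\C$. For $f:\C\to\mathbb{R}$, define the
\emph{weight} of $P\in\C$ by
\[
\partial f(P)=f(P)-\sum_{a\in\Sigma:\,Pa\in\C}f(Pa).
\]
The sum of the weights in a subtree telescopes:
\begin{equation}\label{eq:subtree}
f(P)=\sum_{Q\in\C:\ P\text{ is a prefix of }Q}\partial f(Q).
\end{equation}

\begin{example}
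Let $S=\texttt{abaa}$, $\C=\{\texttt{a},\texttt{aa},\texttt{ab},\texttt{b},
\texttt{ba}\}$, and $f(P)=\counts_1(P,S)$. All five counts are $1$, and the
weights in lexicographic order are $-1,1,1,0,1$. The count of \texttt{a} is
the sum of the first three weights, and that of \texttt{b} is the sum of the
last two.
\end{example}

\begin{lemma}\label{lem:weights}
For every document $S$, the function $f(P)=\counts_\Delta(P,S)$ satisfies
$\sum_{P\in\C}|\partial f(P)|\le2\ell$. Hence the vector
$(\partial c(P))_{P\in\C}$ has $L_1$-sensitivity at most $4\ell$.
\end{lemma}
\begin{proof}
Let $g(P)=\counts(P,S)$. An occurrence of $P$ is followed by at most one
letter, so $\partial g\ge0$. Since $\min(\Delta,\cdot)$ is subadditive on the
nonnegative reals,
\[
f(P)=\min\Bigl(\Delta,\ \partial g(P)+\sum_{Pa\in\C}g(Pa)\Bigr)
\le\partial g(P)+\sum_{Pa\in\C}f(Pa),
\]
that is, $\partial f\le\partial g$. These two inequalities give
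$|\partial f|\le2\,\partial g-\partial f$. Summing over $\C$ and
applying~\eqref{eq:subtree} to the one-letter strings of $\C$, we get
\[
\sum_{P\in\C}|\partial f(P)|
\le2\sum_{a\in\C\cap\Sigma}g(a)-\sum_{a\in\C\cap\Sigma}f(a)\le2\ell .
\]
The second claim follows because $\partial$ is linear and
$c=\sum_i\counts_\Delta(\cdot,S_i)$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $\C$ be a fixed prefix-closed set with $|\C|<2^h$, where
$h\in\mathbb{N}$. For $\epsilon'>0$ and $0<\beta'<1$, there is an
$\epsilon'$-differentially private algorithm that, with probability at least
$1-\beta'$, estimates $c(P)$ for all $P\in\C$ with error at most
$16\ell h\,(h+\ln(2/\beta'))/\epsilon'$. Given the trie with its exact counts,
it runs in $O(|\C|)$ time.
\end{lemma}
\begin{proof}
Number the strings of $\C$ from $1$ to $|\C|$ in lexicographic order, and let
$W_t$ be the sum of the weights $\partial c$ of the first $t$ strings.
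By~\eqref{eq:subtree}, if the subtree of $P$ occupies positions $i,\dots,j$,
then $c(P)=W_j-W_{i-1}$.

For $t\ge1$, let $t^-$ be $t$ with its lowest $1$-bit cleared. Put
$b=4\ell h/\epsilon'$, draw independent $\Lap(b)$ variables
$Y_1,\dots,Y_{|\C|}$, and compute
\[
W^*_0=0,\qquad W^*_t=W^*_{t^-}+\bigl(W_t-W_{t^-}+Y_t\bigr)
\quad\text{for }t=1,\dots,|\C|.
\]
The estimate of $c(P)$ is $W^*_j-W^*_{i-1}$. All of this takes $O(|\C|)$ time.

{\bf Privacy.} The value $W_t-W_{t^-}$ is the weight of the interval
$(t^-,t]$, whose length is the largest power of two dividing $t$. There are at
most $h$ different lengths, and intervals of the same length are disjoint. So
each position lies in at most $h$ intervals, and by Lemma~\ref{lem:weights}
the vector $(W_t-W_{t^-})_t$ has $L_1$-sensitivity at most $4\ell h$. The
estimates are a function of $(W_t-W_{t^-}+Y_t)_t$, so they are
$\epsilon'$-differentially private by Lemmas~\ref{lem:laplace}
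and~\ref{lem:comp}.

{\bf Accuracy.} The error $W^*_t-W_t$ is a sum of at most $h$ independent
$\Lap(b)$ variables, one for each $1$-bit of $t$. Let
$z=2b\,(h+\ln(2/\beta'))$. By~\eqref{eq:lap} and Markov's inequality,
\[
\Pr\bigl[|W^*_t-W_t|>z\bigr]\le2\,(4/3)^h e^{-z/(2b)}
=\beta'\Bigl(\frac{4}{3e}\Bigr)^{h}\le\beta'\,2^{-h}.
\]
By a union bound over $t$, with probability at least $1-\beta'$ every estimate
has error at most $2z$, which is the claimed bound.
\end{proof}

\subsection{Putting It Together}\label{sec:together}
{\bf Sizes.} In every execution, by induction and the size check, $\T_k$ is
prefix-closed, has height at most $2^k$, and has at most $n\ell$ strings of
each length. Indeed, $\C_k$ arises from $\T_k$ by attaching a copy of $\T_k$
at each node of depth $2^k$, so it is a trie of height at most $2^{k+1}$, and
pruning leaves a trie. Consequently,
\begin{equation}\label{eq:sizes}
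|\T_k|\le2^kn\ell,\qquad|\C_k|\le(1+n\ell)\,|\T_k|\le2^{k+1}n^2\ell^2 .
\end{equation}
Since $2^R\le2\ell$, we have $|\T_R|\le2n\ell^2$ and $|\C_k|\le2n^2\ell^3$ for
all $k<R$.

\smallskip\noindent{\bf Parameters.} In Step~3 we use Lemma~\ref{lem:count}
with $h=\lfloor\log(2n^2\ell^3)\rfloor+1$, $\epsilon'=\epsilon/(2R)$, and
$\beta'=\beta/(2R)$. We set
\[
\alpha=\max\left\{\frac{4\ell}{\epsilon}\ln\frac{2|\Sigma|}{\beta},\
\frac{32\,\ell Rh}{\epsilon}\Bigl(h+\ln\frac{4R}{\beta}\Bigr)\right\}.
\]
As $R=O(\log\ell)$ and $h=O(\log(n\ell))$, the value $2\alpha$ is within the
error bound of Theorem~\ref{thm:main}.

\smallskip\noindent{\bf Privacy.} The letter counts of one document sum to at
most $\ell$, so $(c(a))_{a\in\Sigma}$ has $L_1$-sensitivity at most $2\ell$,
and Step~1 is $(\epsilon/2)$-differentially private. The only other access to
$\D$ is in Step~3, where $\C_k$ is determined by earlier noisy counts. By
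Lemmas~\ref{lem:count} and~\ref{lem:comp}, the algorithm is
$\epsilon$-differentially private, since $\epsilon/2+R\epsilon'=\epsilon$.

\smallskip\noindent{\bf Accuracy.} By~\eqref{eq:lap}, the probability that
some noisy count in Step~1 is off by more than $\alpha$ is at most $\beta/2$.
By Lemma~\ref{lem:count}, the corresponding probability for each round is at
most $\beta'$, whatever happened earlier. So with probability at least
$1-\beta$, all noisy counts have error at most $\alpha$. Assume this from now
on. Then every string kept in Step~1 or~4 has a positive true count, so by
Observation~\ref{obs} the size check never changes a trie.

We claim that $\T_k$ contains every $P$ with $|P|\le2^k$ and $c(P)>2\alpha$.
For $k=0$, such a letter has noisy count above $\alpha$ and is kept. Now
assume the claim for $k$, and let $|P|\le2^{k+1}$ and $c(P)>2\alpha$. By
Observation~\ref{obs}, all substrings of $P$ have count above $2\alpha$. So
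either $P\in\T_k$, or $P$ splits after $2^k$ letters into two members of
$\T_k$. In both cases $P\in\C_k$. All prefixes of $P$ have noisy count above
$\alpha$, so $P\in\T_{k+1}$, which proves the claim.

Since $2^R>\ell$, every $P\in\Sigma^{[1,\ell]}$ outside $\T_R$ has
$c(P)\le2\alpha$, and we answer $0$. Every $P\in\T_R$ is answered with error
at most $\alpha$. The additive error is therefore at most $2\alpha$.

\subsection{Efficient Implementation}
It remains to verify the time and space bounds.

\smallskip\noindent{\bf Exact counts.} Insert all suffixes of all documents,
one document at a time, into an ordinary trie $\mathcal{U}$, which has
$O(n\ell^2)$ nodes. Each visit to a node increments its counter, except that
one document may increment it at most $\Delta$ times. To enforce this, the
node remembers the last document that visited it and how often it did so. The
counter of $P$ ends at $c(P)$. Using search trees for the children during the
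insertions, and Lemma~\ref{lem:dict} afterwards, this takes
$O(n\ell^2\log(n\ell))$ time.

\smallskip\noindent{\bf Step 1.} We draw noise explicitly only for the at most
$n\ell$ letters occurring in $\D$. Each other letter should be kept
independently with probability $p=\frac12e^{-\alpha\epsilon/(4\ell)}$. We
therefore walk through $\Sigma$ with independent geometric jumps of parameter
$p$, which visits each letter independently with probability $p$, and keep the
visited letters that do not occur in $\D$. We may stop after $2n\ell+1$
visits, since the size check will then empty $\T_0$ in any case. Including
sorting, this takes $O(n\ell\log(n\ell))$ time. It gives $\T_0$ exactly the
right distribution, and later steps use nothing else from Step~1.

\smallskip\noindent{\bf Steps 2 to 4.} We build $\C_k$ by copying $\T_k$, read
its exact counts by traversing $\C_k$ and $\mathcal{U}$ together (strings
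outside $\mathcal{U}$ have count $0$), apply Lemma~\ref{lem:count}, prune, and
check the size. Each of these takes $O(|\C_k|)$ time. By~\eqref{eq:sizes}, all
rounds together take $O(n^2\ell^3)$ time.

\smallskip\noindent{\bf Queries.} We build the output afresh from $\T_R$ and
its noisy counts, with a dictionary from Lemma~\ref{lem:dict} at each node.
This takes $O(n\ell^2\log(n\ell))$ time, the result occupies $O(n\ell^2)$
space, and a query follows at most $|P|$ edges in constant time each.

\smallskip
The total construction time, and hence also the space, is $O(n^2\ell^3)$. This
completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
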